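\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\def\eq#1{\begin{equation}#1\end{equation}}
\def\eqs#1{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\def\qed{\hfill$\square$\medskip}
\def\C{\mathbb C}
\def\N{\mathcal N}

\title{\bf Quasi-local symmetry structure of the dressing chain and the H1 equation with nonperiodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dressing chain and the H1 equation contain arbitrary sequences as coefficients. Garifullin, Habibullin and Yamilov conjectured that hierarchies of symmetries and conservation laws along a lattice direction require the corresponding sequence to be periodic. We allow a symmetry to depend on all sites, with exponentially decaying strength, and show that periodicity then plays no role. For every bounded sequence we find all such symmetries and conservation laws of the dressing chain. Apart from one master symmetry, the symmetries are labelled by analytic functionals, and their Lie algebra is the same for all sequences. A similar classification of symmetries is proved for the H1 equation under a mild condition. The coefficients determine only how well a symmetry can be localized. For the dressing chain we bound the best decay rate from both sides and find all symmetries and conservation laws of finite order. They form a hierarchy exactly when some value of the coefficient recurs with bounded gaps.
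\end{abstract}

\section{Introduction}

Two nonautonomous equations are considered in this paper. The first is the dressing chain \cite{s92,vs93}
\eq{\frac{d}{dx}(u_n+u_{n+1})=u_n^2-u_{n+1}^2+\alpha_n-\alpha_{n+1},\label{dress}}
and the second is the equation H1 of Adler, Bobenko and Suris \cite{abs03}:
\eq{(u_{n+1,m+1}-u_{n,m})(u_{n+1,m}-u_{n,m+1})=\alpha_n-\beta_m.\label{h1}}
Here $n,m\in\mathbb Z$, and $\alpha_n,\beta_m$ are given complex sequences. All symmetries and conservation laws below are those in the $n$-direction.

With constant coefficients, these equations have well-known symmetries of the Volterra type, see e.g. \cite{rh07,x11,a24}. Rasin and Schiff \cite{rs09,rs13} obtained the hierarchy of eq.~\eqref{h1} from a generating function, the inverse difference of two B\"acklund transforms. This function is a form of the resolvent of Gelfand and Dikii \cite{gd75}, and it also defines the negative flows studied by Adler \cite{a23,a24}.

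Variable coefficients were investigated by Garifullin, Habibullin and Yamilov \cite{ghy15}. They proved that a nondegenerate symmetry of order $k\le2$ forces $\alpha_n$ to be $k$-periodic, and proposed a construction of hierarchies for periodic $\alpha_n$. Their Hypotheses 1 and 2 assert that symmetries, and hierarchies of conservation laws, exist if and only if $\alpha_n$ is periodic. They left open in what sense the nonperiodic equations are integrable. For a related equation, the analysis was extended to order three in \cite{gy19}. We know of no published classification for general coefficients, and of none that covers symmetries of infinite range.

Our main results, Theorems \ref{th_main} and \ref{th_h1}, classify the \emph{quasi-local} symmetries of eqs.~(\ref{dress},\ref{h1}). Such a symmetry may involve every site, but its dependence on remote sites is exponentially small. We represent the generating function mentioned above by continued fractions. Any analytic functional, applied to it in the spectral parameter, gives a symmetry. The main point is completeness: there is nothing else, except for one master symmetry of eq.~\eqref{dress} and two point symmetries of eq.~\eqref{h1}. In particular, the algebra is the same for periodic and nonperiodic coefficients.

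For the dressing chain the method also settles both hypotheses of \cite{ghy15}. They fail as stated, and the correct condition is that some value of $\alpha_n$ recurs with bounded gaps. Periodicity is the exact condition for \emph{nondegenerate} symmetries, of any order.

The symmetries of eq.~\eqref{dress} are constructed in Section \ref{sec_con}, and their completeness is proved in Section \ref{sec_comp}. Section \ref{sec_cl} treats conservation laws. The best possible decay rate is estimated in Section \ref{sec_rate}. Section \ref{sec_h1} is devoted to eq.~\eqref{h1}.

\section{Dressing chain}\label{sec_con}

\subsection{Local and quasi-local symmetries}

Put $v_n=u_{n-1}+u_n$ and $z_n=1/v_n$, and let $D$ be the total $x$-derivative. Eq.~\eqref{dress} becomes
\eq{Dv_n=v_n(u_{n-1}-u_n)+\alpha_{n-1}-\alpha_n.\label{Dv}}
The variables $x,u_{0,x},u_0$ and $v_j$, $j\in\mathbb Z$, are independent. An equation $du_n/dt=\phi_n$ is a symmetry if
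\eq{(D+2u_n)\phi_n+(D-2u_{n-1})\phi_{n-1}=0\quad\hbox{for all }n.\label{det}}

A family $F_n$ is \emph{local}, of order at most $k$, if $F_n=F_n(x,u_{n-k},\dots,u_{n+k})$ with $k$ independent of $n$. These functions are assumed meromorphic near some fixed point.

A family of power series $F_n=\sum_\mu F_{n,\mu}z^\mu$ in the variables $z_j$ is \emph{quasi-local} if
\eq{|F_{n,\mu}|\le K^{|\mu|+1}(1+|n|)^\sigma\,\theta^{\,d_n(\mu)}\label{ql}}
for some $K,\sigma$ and $0<\theta<1$. Here $|\mu|=\sum|\mu_j|$ and $d_n(\mu)=\max\{|j-n|:\mu_j\ne0\}$, with $d_n(0)=0$. The family is \emph{bounded} if one can take $\sigma=0$.

Such series converge absolutely in the domain
$$\Omega_\rho=\{|v_j|>\rho\hbox{ for all }j\}$$
for large $\rho$. Up to the factor $(1+|n|)^\sigma$, their sums are bounded there, and a change of the variables at distance at least $d$ from $n$ has an effect exponentially small in $d$. Conversely, by Cauchy's inequalities, holomorphic functions on $\Omega_\rho$ with these two properties satisfy \eqref{ql}. Eq.~\eqref{det} is required for bounded $v\in\Omega_\rho$, which is the same as requiring it coefficientwise.

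In statements on quasi-local objects the sequence $\alpha_n$ is assumed bounded. In statements on local ones it is arbitrary.

\subsection{Construction of symmetries}

Let $a_n=\lambda+\alpha_n$ and $P_{n,k}=a_na_{n+1}\cdots a_{n+k-1}$, with $P_{n,0}=1$. Define two continued fractions by
\eq{S_n=v_n+r_n,\quad r_n=\frac{a_n}{S_{n+1}};\qquad \hat S_n=v_n+\hat r_n,\quad \hat r_n=\frac{a_{n-1}}{\hat S_{n-1}}.\label{cf}}
Put $s_n=1/S_n$, $\hat s_n=1/\hat S_n$ and
\eq{G_n=\frac1{v_n+r_n+\hat r_n}.\label{G}}
The quantities $s_n,\hat s_n,G_n$ are power series in $z$ of the form $z_n(1+O(z^2))$, with coefficients in $\C[\lambda]$. If $|a_j|\le\rho^2/8$ for all $j$, the recurrences \eqref{cf} are contractions on $\Omega_\rho$, and
\eq{|r_n|,\ |\hat r_n|\le\rho/4,\qquad |s_n|,\ |\hat s_n|,\ |G_n|\le2/\rho.\label{bounds}}
It follows from the definitions that
\eq{G_n=\frac{S_{n+1}}{\hat S_nS_{n+1}+a_n},\quad G_{n+1}=\frac{\hat S_n}{\hat S_nS_{n+1}+a_n},\quad E_n:=r_nG_n=\hat r_{n+1}G_{n+1}.\label{GG}}
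For $k\ge0$ the chain rule gives
\eqs{&\frac{\partial S_n}{\partial v_{n+k}}=-G_n^{-2}\frac{\partial G_n}{\partial v_{n+k}}=(-1)^kP_{n,k}\,s_{n+1}^2\cdots s_{n+k}^2,\\
&\frac{\partial \hat S_n}{\partial v_{n-k}}=-G_n^{-2}\frac{\partial G_n}{\partial v_{n-k}}=(-1)^kP_{n-k,k}\,\hat s_{n-1}^2\cdots \hat s_{n-k}^2.\label{der}}

A linear functional $\ell$ on $\C[\lambda]$ acts on these series coefficientwise. We write $(f\ell)(g)=\ell(fg)$ and $\delta_a(f)=f(a)$. The functional is \emph{analytic} if $|\ell(\lambda^j)|\le K^{j+1}$ for some $K$. Given $\ell$ and $C\in\C$, put
\eq{\ell_0=\ell,\quad \ell_{n+1}=\ell_n+C\delta_{-\alpha_n},\qquad \Phi_n=\ell_n(G_n),\qquad \phi_n=\Phi_{n+1}-\Phi_n.\label{sym}}

\begin{Theorem}\label{th_ex}
The series \eqref{sym} satisfy eq.~\eqref{det} and determine the pair $(\ell,C)$ uniquely. They are quasi-local iff $\ell$ is analytic, and bounded iff in addition $C=0$.
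\end{Theorem}

\paragraph{Proof.} We first check the Riccati equations
\eq{DS_{n+1}=a_n+2u_nS_{n+1}-S_{n+1}^2,\qquad D\hat S_n=-a_n-2u_n\hat S_n+\hat S_n^2.\label{ric}}
Let $e_n$ be the difference of the two sides of the first one. Eqs.~(\ref{Dv},\ref{cf}) and the identity $S_n-u_{n-1}=u_n+r_n$ give $e_{n-1}=-a_ns_{n+1}^2e_n$. Assign the degree $1$ to $z_j$ and $-1$ to $u_j$. All terms of $e_n$ have degree at least $-2$, and each iteration raises this bound by 2. Hence $e_n=0$. The second equation is the mirror image of the first under $n\to-n$, $x\to-x$.

From \eqref{ric} we get $Dr_n=a_n-2u_nr_n-r_n^2$ and $D\hat r_{n+1}=-a_n+2u_n\hat r_{n+1}+\hat r_{n+1}^2$. Differentiation of $G_n^{-1}=\hat S_n+r_n$ and $G_{n+1}^{-1}=S_{n+1}+\hat r_{n+1}$ now yields
$$(D-2u_n)G_n=2E_n-1,\qquad (D+2u_n)G_{n+1}=1-2E_n.$$
Since $E_n$ vanishes at $\lambda=-\alpha_n$,
\eq{(D-2u_n)\Phi_n+(D+2u_n)\Phi_{n+1}=C.\label{pot}}
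The difference of two consecutive equations \eqref{pot} is \eqref{det}.

If all $z_j$ except $z_n,z_{n+1}$ are set to zero, then
\eq{G_n=z_ng,\qquad G_{n+1}=z_{n+1}g,\qquad g=(1+a_nz_nz_{n+1})^{-1}.\label{plane}}
So $z_n^{j+1}z_{n+1}^j$ enters $\phi_n$ with the coefficient $-\ell_n((-a_n)^j)$. This proves uniqueness and the necessity of analyticity. Boundedness requires $C=0$, because $\ell_n(1)=\ell(1)+nC$.

Conversely, for analytic $\ell$ we have $|\ell_n(f)|\le K(1+|Cn|)\max_{|\lambda|\le K}|f|$ with some $K$. Then \eqref{bounds} and Cauchy's inequalities give \eqref{ql} with $\theta=1$. By \eqref{der}, every monomial of $G_n$ has $|\mu|>d_n(\mu)$. Hence we may take $\theta=1/2$ after doubling the constant. \qed

\section{Completeness of the symmetries}\label{sec_comp}

\subsection{Recursion operator}

We need a version of Lenard's recursion operator that involves no integration and is defined on \emph{every} symmetry.

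Let $\N=\sum(-1)^jz_j\partial/\partial z_j$. We say that $F$ has \emph{charge} $q$ if $\N F=qF$. Write $u_j-u_{j-1}=2(-1)^{j-n}u_n+L_{n,j}$. Here $L_{n,j}$ is a linear form, with coefficients $\pm1,\pm2$, in $v_{n+1},\dots,v_j$ if $j>n$ and in $v_j,\dots,v_n$ if $j\le n$. On functions of $x$ and $v$,
\eqs{&D=\partial_x+2(-1)^nu_n\N+X_n,\\ &X_n=\sum_j\big(z_jL_{n,j}+(\alpha_j-\alpha_{j-1})z_j^2\big)\frac{\partial}{\partial z_j}.\label{X}}
Each term of $X_n$ changes the charge by $\pm1$. The operator $X_n$ preserves the functions of $v_i,\dots,v_j$ whenever $i\le n+1$ and $j\ge n$.

Call a family \emph{admissible} if it is local, or if it consists of Laurent series in $z$ which satisfy \eqref{ql} and have bounded total order of poles. Both classes are preserved by the shift of the index, by multiplication by $v_n$ or $\alpha_n$, and by $\N$ and $X_n$. For $X_n$ and series, note that a monomial $z^\nu$ of $X_nF_n$ comes from $z^\mu=z^\nu z_j^{\pm1}$, with a factor $O(|\nu|+1)$ and with $d_n(\mu)\ge\max(d_n(\nu),|j-n|)$. Summation over $j$ gives \eqref{ql} with larger $K$ and $\theta<1$.

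In an admissible family of series, the coefficient of a fixed nonconstant monomial tends to zero as $n\to\pm\infty$. So in both classes we have the following property:
\begin{itemize}
\item[$(*)$] if the differences $F_n-F_{n-1}$ do not depend on the variables $u_j$, then neither does $F_n$.
\end{itemize}

We consider a slightly more general equation than \eqref{det}:
\eq{(D+2u_n)\phi_n+(D-2u_{n-1})\phi_{n-1}=\varepsilon_n,\qquad\varepsilon_n\in\C.\label{gdet}}

\begin{Lemma}\label{l_pot}
An admissible solution of \eqref{gdet} depends only on $v$. It has the form $\phi_n=\Phi_{n+1}-\Phi_n$, where
\eq{\Phi_n=-\tfrac12(1+(-1)^n\N)\phi_n=\tfrac12(1+(-1)^n\N)\phi_{n-1}\label{Phi}}
has charge $(-1)^n$. Moreover,
\eq{(D-2u_n)\Phi_n=X_n\Phi_n=\Psi_n,\quad (D+2u_n)\Phi_{n+1}=X_n\Phi_{n+1}=C_n-\Psi_n,\label{Psi}}
where $\Psi_n$ has charge $0$, and $C_n$ are constants with $C_n-C_{n-1}=\varepsilon_n$.
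\end{Lemma}

\paragraph{Proof.} Let $Y=\sum(-1)^j\partial/\partial u_j$, so that $Yv_j=0$. In the local case, the coefficient of $u_{0,x}$ in \eqref{gdet} gives $Y(\phi_n+\phi_{n-1})=0$. By $(*)$, $(-1)^nY\phi_n=\kappa(x)$, and so $\phi_n=\kappa u_n+\varphi_n(x,v)$. For series this holds with $\kappa=0$.

By \eqref{X}, the coefficient of $u_n$ in \eqref{gdet} gives
\eq{(1+(-1)^n\N)(\varphi_n+\varphi_{n-1})=-\kappa v_n.\label{cu}}
Applying $1-(-1)^n\N$, we see that $(-1)^n[(1-\N^2)\varphi_n+2\kappa u_n]$ is independent of $n$. It is therefore a function $b(x)$, and an application of $Y$ gives $\kappa=0$.

Thus $\varphi_n-(-1)^nb$ is a sum of terms of charges $\pm1$. Define $\Phi_n$ by \eqref{Phi} with $\varphi_n-(-1)^nb$ in place of $\phi_n$. The two expressions agree by \eqref{cu}, and $\phi_n=(-1)^nb+\Phi_{n+1}-\Phi_n$. Eq.~\eqref{gdet} takes the form
$$\partial_x(\Phi_{n+1}-\Phi_{n-1})+2(-1)^nbv_n+C_n-C_{n-1}=\varepsilon_n,\qquad C_n:=X_n(\Phi_n+\Phi_{n+1}).$$
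The first two terms have odd charge and the others have even charges, so the first two cancel. For series this means $b=0$. In the local case it means that $\partial_x(\Phi_{n+1}+\Phi_n)+2(-1)^nbu_n$ is independent of $n$, hence a function of $x$. Applying $Y$ we get $b=0$, and separating the charges we get $\partial_x\Phi_n=0$.

Now $C_n$ is constant by $(*)$. Finally, $\Psi_n$ can contain only the charges $0$ and $2(-1)^n$, while $C_n-\Psi_n$ can contain only $0$ and $-2(-1)^n$. \qed

\begin{Lemma}\label{l_rec}
The operator
$$(R\phi)_n=-\tfrac12D\Psi_n-\alpha_n\phi_n$$
maps an admissible solution of \eqref{gdet} to an admissible solution with the right hand side $\alpha_{n-1}C_{n-1}-\alpha_nC_n$. It preserves quasi-locality, and it preserves the property of having order at most $k$, $k\ge1$.
\end{Lemma}

\paragraph{Proof.} Put $\chi_n=-\frac12D\Psi_n=-\frac12X_n\Psi_n$. Eq.~\eqref{Psi} implies
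\eq{\Psi_n+\Psi_{n-1}=C_{n-1}-2v_n\Phi_n.\label{sum1}}
Let $\gamma=\alpha_{n-1}-\alpha_n$, $e=u_{n-1}-u_n$ and $B=\Psi_n+v_n\Phi_n=\frac12(\Psi_n-\Psi_{n-1}+C_{n-1})$. Then $Dv_n=ev_n+\gamma$, $D\Phi_n=B-e\Phi_n$ and $DB=\chi_{n-1}-\chi_n$. Differentiating \eqref{sum1} twice, we get
\eq{\chi_n+\chi_{n-1}=v_nB+\gamma\Phi_n,\label{sum2}}
$$(D+2u_n)\chi_n+(D-2u_{n-1})\chi_{n-1}=2\gamma D\Phi_n.$$
By \eqref{Psi}, we also have $(D+2u_n)\phi_n=C_n-2D\Phi_n$ and $(D-2u_{n-1})\phi_{n-1}=2D\Phi_n-C_{n-1}$. The first assertion follows.

Let $\phi$ be quasi-local. We must show that no poles appear. Fix a monomial containing a negative power of $z_j$. It is absent from the right hand side of \eqref{sum1} for $n\ne j$. So the modulus of its coefficient in $\Psi_n$ is constant for $n\ge j$ and constant for $n<j$. It tends to zero at both ends, and hence vanishes. Thus $\Psi_n$ has no poles. The same argument applied to \eqref{sum2} shows that $\chi_n$ has none.

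If $\phi$ has order at most $k$, then $\phi_n$ depends on $v_{n-k+1},\dots,v_{n+k}$. By \eqref{Phi}, $\Phi_n$ depends only on $v_j$ with $|j-n|<k$. The same is true of $\chi_n=-\frac12X_n^2\Phi_n$. \qed

Fix a local or quasi-local symmetry $\phi$. For $f\in\C[\lambda]$, denote by $\Lambda_n(f)$, $M_n(f)$, $\Gamma_n(f)$ the quantities $\Phi_n,\Psi_n,C_n$ belonging to $f(R)\phi$. These are linear functionals on $\C[\lambda]$, and the first two take values in functions of $v$. Lemmas \ref{l_pot}, \ref{l_rec} and eqs.~(\ref{sum1},\ref{sum2}) give
\eq{X_n\Lambda_n=M_n,\quad X_n\Lambda_{n+1}=\Gamma_n-M_n,\quad X_nM_n=2a_n(\Lambda_n-\Lambda_{n+1}),\label{relX}}
\eqs{&M_n+M_{n-1}+2v_n\Lambda_n=\Gamma_{n-1},\\ &a_n\Lambda_{n+1}-a_{n-1}\Lambda_{n-1}=v_n(M_n+v_n\Lambda_n),\qquad a_n\Gamma_n=c,\label{rel}}
where the scalar functional $c$ does not depend on $n$.

\subsection{Quasi-local symmetries}

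\begin{Theorem}\label{th_main}
Let $\alpha_n$ be any bounded sequence.
\begin{enumerate}
\item Every quasi-local symmetry of eq.~\eqref{dress} has the form \eqref{sym}, with a unique analytic functional $\ell$ and a unique constant $C$.
\item If $du_n/dt=\phi_n$ and $du_n/dt'=\phi'_n$ correspond to $(\ell,C)$ and $(\ell',C')$, then $\partial_t\phi'-\partial_{t'}\phi$ corresponds to $\big((C\ell'-C'\ell)\circ\partial_\lambda,\,0\big)$.
\end{enumerate}
Thus the symmetries with $C=0$ commute, those with $C\neq0$ are master symmetries, and the Lie algebra does not depend on $\alpha_n$.
\end{Theorem}

\paragraph{Proof.} By Lemma \ref{l_rec}, the values of $\Lambda_n,M_n$ are power series in $z$. We extend all functionals, linearly over power series in $z$, to series with coefficients in $\C[\lambda]$. They can then be multiplied by the continued fractions \eqref{cf}. Put
$$\zeta_n=r_n\Lambda_n+\Gamma_n-M_n-S_{n+1}\Lambda_{n+1},\qquad \hat\zeta_n=\hat r_{n+1}\Lambda_{n+1}-M_n-\hat S_n\Lambda_n.$$
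Using the second and then the first relation \eqref{rel}, we find
\begin{align*}
r_n(\zeta_n-\Gamma_n)&=r_n^2\Lambda_n-r_nM_n-a_n\Lambda_{n+1}\\
&=S_n\big[(r_n-v_n)\Lambda_n-M_n-r_{n-1}\Lambda_{n-1}\big]=-S_n\zeta_{n-1}.
\end{align*}
In the same way $\hat r_n(\hat\zeta_{n-1}+\Gamma_{n-1})=-\hat S_n\hat\zeta_n$. Therefore
\eq{\zeta_{n-1}=s_ns_{n+1}(c-a_n\zeta_n),\qquad \hat\zeta_n=-\hat s_{n-1}\hat s_n(c+a_{n-1}\hat\zeta_{n-1}).\label{zeta}}
Each iteration of these relations raises the degree in $z$ by 2, so they express $\zeta_n$ and $\hat\zeta_n$ through $c$. Define $\ell_n=G_n^{-1}\Lambda_n$. As $\zeta_n-\hat\zeta_n=\ell_n-\ell_{n+1}+\Gamma_n$, we obtain
\eq{\ell_{n+1}-\ell_n=\Gamma_n-U_nc,\qquad U_n=z_{n-1}z_n+z_{n+1}z_{n+2}+O(z^4).\label{key}}

Fix $f\in\C[\lambda]$ and a nonconstant monomial $z^\mu$. Every monomial of $r_n+\hat r_n$ contains $z_{n+1}$ or $z_{n-1}$. So for large $|n|$ the coefficient of $z^\mu$ in $\ell_n(f)$ equals that of $z_nz^\mu$ in $\Lambda_n(f)$, and it tends to zero. Summing the coefficients of $z_0z_1$ in \eqref{key} over all $n$, we get $0=-2c(f)$. Hence $c=0$ and $\ell_{n+1}-\ell_n=\Gamma_n$. The nonconstant coefficients of $\ell_n(f)$ are then independent of $n$, and so they vanish.

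The equality $a_n\Gamma_n=0$ means that $\Gamma_n=C_n\delta_{-\alpha_n}$. Here $C_n=C$ for all $n$, since $\phi$ has $\varepsilon_n=0$. Thus $\Phi_n=\Lambda_n(1)=\ell_n(G_n)$, and Theorem \ref{th_ex} completes the proof of the first statement.

By \eqref{det}, $\partial_t$ commutes with $D$ on functions of $v$. Differentiate eq.~\eqref{pot} for $\Phi'$ with respect to $t$ and antisymmetrize. This shows that the quasi-local family $\partial_t\Phi'_n-\partial_{t'}\Phi_n$, of charge $(-1)^n$, satisfies \eqref{pot} with zero right hand side. By the first statement it equals $\ell''(G_n)$ for some $\ell''$.

We find $\ell''$ on the plane \eqref{plane} with $n=0$. This plane is invariant, because $\partial_tz_j=-z_j^2(\Phi_{j+1}-\Phi_{j-1})$. With $y=z_0z_1$ we have there $\partial_tz_0=-z_0y(\ell(g)+C)$ and $\partial_ty=-Cy^2$. Hence
$$\partial_t\Phi_0'=-z_0y\,\ell(g)\ell'(g)+Cz_0\,\ell'(\partial_\lambda g).$$
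Antisymmetrization gives the second statement. \qed

\subsection{Local symmetries}

\begin{Theorem}\label{th_loc}
Let $\alpha_n$ be arbitrary and $k\ge1$. The local symmetries of eq.~\eqref{dress} of order at most $k$ are exactly the families \eqref{sym} with
\eq{P_{n,k}\,\ell_n=0\quad\hbox{for all }n.\label{loc}}
All of them are rational in $v$ and independent of $x$.
\end{Theorem}

\paragraph{Proof.} The functionals $\ell_n$ and $\ell_{n-k}$ agree on multiples of $P_{n-k,k}$, so \eqref{loc} also gives $P_{n-k,k}\ell_n=0$. By \eqref{der}, $\ell_n(G_n)$ is then independent of $z_j$ for $|j-n|\ge k$. Setting these variables to zero, we get a rational symmetry of order at most $k$.

Conversely, let $\phi$ have order at most $k$. By Lemma \ref{l_rec}, the values of $\Lambda_n$ depend only on $v_j$ with $|j-n|<k$. We claim that
\eq{P_{n-k,k}\Lambda_n=P_{n,k}\Lambda_n=0.\label{kill}}
By \eqref{relX}, $a_i\Lambda_{i+1}=(a_i-\frac12X_i^2)\Lambda_i$. Use this for $i=n-k,\dots,n-1$, and let a prime denote multiplication by $P_{n-k,k}$. Since $\Lambda_{n-k}$ is free of $v_j$, $j\ge n$, so is $\Lambda'_n$. By \eqref{relX}, so are $\Gamma'_{n-1}-M'_{n-1}$ and $a_{n-1}\Lambda'_{n-1}$. Now \eqref{rel} gives
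$$a_n\Lambda'_{n+1}=a_{n-1}\Lambda'_{n-1}+v_n(\Gamma'_{n-1}-M'_{n-1})-v_n^2\Lambda'_n.$$
Hence $a_n\Lambda'_{n+1}$ is free of $v_j$, $j\ge n+1$, and its second derivative in $v_n$ is $-2\Lambda'_n$. Repeating this step, we obtain
$$\partial_{v_n}^2\cdots\partial_{v_{n+k-1}}^2P_{n,k}\Lambda'_{n+k}=(-2)^k\Lambda'_n.$$
The left hand side is zero, as $\Lambda_{n+k}$ does not depend on $v_n$. This proves $P_{n-k,k}\Lambda_n=0$, and the other half of \eqref{kill} is its mirror image.

By (\ref{relX},\ref{kill}), each of our functionals is a finite combination of values and derivatives at points of $\C$. Truncate the fractions \eqref{cf} far from a given $n$. They become rational functions which, for each fixed $\lambda$, are neither zero nor infinite identically in $v$. So the functionals can be multiplied by them and by their inverses.

The derivation of \eqref{zeta} is unchanged. Its iteration terminates, since $a_{n+1}\cdots a_j\zeta_j=0$ for $j>n+k$ by (\ref{relX},\ref{kill}), and similarly for $\hat\zeta_j$. So \eqref{key} holds with a rational $U_n$, regular at $z=0$. By (\ref{der},\ref{kill}), $\ell_n=G_n^{-1}\Lambda_n$ does not depend on the truncation and involves only $v_j$ with $|j-n|<k$.

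Apply $\partial^2/\partial z_0\partial z_1$ to \eqref{key} and sum over $n$. The sum on the left is zero. The sum on the right is rational and equals $-2c$ at $z=0$. Hence $c=0$, and $\ell_n$ is constant by $(*)$. We get \eqref{sym} as before, and \eqref{kill} gives \eqref{loc}. \qed

As in \cite{ghy15}, a symmetry of order $k$ is \emph{nondegenerate} if $\phi_n$ depends on both $u_{n+k}$ and $u_{n-k}$ for every $n$. A \emph{gap} of a number $a$ is a maximal interval of integers, finite or infinite, on which $\alpha_j\ne a$.

\begin{Corollary}\label{cor}
For any sequence $\alpha_n$ and any $k\ge1$:
\begin{enumerate}
\item The symmetries of order at most $k$ with $C=0$ form a space of dimension
$$\sum_{a\in\C}\ \min_n\#\{j:\ n\le j<n+k,\ \alpha_j=a\}.$$
Hence the space of local symmetries is infinite-dimensional iff some value of $\alpha_n$ has gaps of bounded length.
\item A symmetry of order at most $k$ with $C\ne0$ exists iff every value of $\alpha_n$ has at most one gap with $k$ or more points.
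\item A nondegenerate symmetry of order $k$ exists iff $\alpha_{n+k}\equiv\alpha_n$.
\end{enumerate}
\end{Corollary}

\paragraph{Proof.} 1. For $C=0$, eq.~\eqref{loc} says that $\ell$ is annihilated by the greatest common divisor of all $P_{n,k}$. The displayed sum is its degree.

2. Consider the part of $\ell_n$ supported at $-a$. It must vanish if $a$ is absent from $\alpha_n,\dots,\alpha_{n+k-1}$, and it changes by $C\delta_{-a}$ at each occurrence of $a$. So two long gaps are impossible. Conversely, choose this part to be a multiple of $\delta_{-a}$, vanishing on the long gap if there is one. Then \eqref{loc} holds.

3. By \eqref{der}, nondegeneracy implies $P_{n,k-1}\ell_n\ne0$. This functional is annihilated by both $a_{n-1}$ and $a_{n+k-1}$, so $\alpha_{n-1}=\alpha_{n+k-1}$. Conversely, in the periodic case take $C=0$ and $\ell(f)=\sum\mathop{\rm res}(f/P_{0,k})$, summed over the finite poles. Then \eqref{loc} holds and $\ell(P_{n,k-1})=1$. By \eqref{der}, the required derivatives have nonzero lowest terms. \qed

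For example, let $\alpha_n=0$ for even $n$, the other $\alpha_n$ being arbitrary. The functional $\delta_0$ gives the second order symmetry $\phi_n=\Phi_{n+1}-\Phi_n$ with
$$\Phi_n=\frac{v_{n+1}}{v_nv_{n+1}+\alpha_n},\qquad \Phi_{n+1}=\frac{v_n}{v_nv_{n+1}+\alpha_n},\qquad n\hbox{ odd}.$$
This contradicts Hypothesis 1 of \cite{ghy15}. On the other hand, if $\alpha_n$ has period $N$ and takes $N$ different values, then the least order of a symmetry is $N$, as predicted there.

\section{Conservation laws}\label{sec_cl}

A conservation law is an identity $Dp_n=J_{n-1}-J_n$. It is \emph{local} if $p_n$ and $J_n$ are local. The coefficient of $u_{0,x}$ then shows that $p_n$ depends only on $x$ and $v$. It is \emph{quasi-local} if
$$p_n=b(x)v_n+c_n\log v_n+F_n,$$
where $F_n$ is quasi-local and the constants $c_n$ grow at most polynomially, while $J_n$ is a polynomial of bounded degree in $x,u_n$ with quasi-local coefficients. As usual, we identify laws having the same variational derivative $Q_n=\sum_j\partial p_j/\partial v_n$.

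\begin{Theorem}\label{th_cl}
Every quasi-local conservation law of eq.~\eqref{dress} is equivalent to exactly one of the laws
\eqs{p_n&=\ell_n(\log S_n)+(b-Cx/2)v_n,\\ J_n&=\ell_n(u_n+r_n)+Cu_n/2+(b-Cx/2)(u_n^2+\alpha_n),\label{laws}}
where $b,C\in\C$, $\ell$ is analytic and $\ell_n$ is given by \eqref{sym}. The same holds for local laws, with \eqref{loc} for some $k$ in place of analyticity. In particular, there are infinitely many independent local laws iff some value of $\alpha_n$ has gaps of bounded length.
\end{Theorem}

\paragraph{Proof.} Differentiate $Dp_j=J_{j-1}-J_j$ with respect to $u_n$ and sum over $j$. This gives
$$(D-2u_n)Q_n+(D+2u_n)Q_{n+1}=0.$$
So $Q_{n+1}-Q_n$ is a quasi-local or local symmetry. By Theorem \ref{th_main} or \ref{th_loc}, $Q_n-\ell_n(G_n)$ is a function of $x$ alone. Eq.~\eqref{pot} shows that
\eq{Q_n=\ell_n(G_n)+b-Cx/2.\label{Q}}

It remains to realize \eqref{Q}. By \eqref{ric}, $D\log S_n=(u_{n-1}+r_{n-1})-(u_n+r_n)$, and $r_{n-1}$ vanishes at $\lambda=-\alpha_{n-1}$. Hence \eqref{laws} is a conservation law. It is quasi-local for analytic $\ell$, by the estimate in the proof of Theorem \ref{th_ex}. It is local under \eqref{loc}, by \eqref{der}.

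The derivative $\partial\log S_j/\partial v_n$ is zero for $j>n$. For $j\le n$ it is a multiple of $P_{j,n-j}$, so $\ell_j$ and $\ell_n$ agree on it. By \eqref{GG}, $S_j=\hat S_{j-1}G_{j-1}/G_j$, and $\hat S_{j-1}$ is free of $v_n$. The sum over $j\le n$ therefore telescopes to $-\partial\log G_n/\partial v_n=G_n$. This proves \eqref{Q} for the law \eqref{laws}. \qed

\section{Rate of localization}\label{sec_rate}

When local symmetries are absent, one can ask how nearly local a symmetry may be. For a bounded quasi-local symmetry holomorphic in $\Omega_\rho$, define its decay rate by
$$\vartheta_\rho(\phi)=\limsup_{k\to\infty}\ \sup_{n,\pm}\ \sup_{\Omega_\rho}\left|\frac{\partial\phi_n}{\partial v_{n\pm k}}\right|^{1/k}.$$
Let $\vartheta_\rho$ be the infimum over all such $\phi\ne0$. Put
$$A=\sup_n|\alpha_n|,\qquad \tau(a)=\lim_{k\to\infty}\sup_n|P_{n,k}(a)|^{1/k},\qquad \tau_*=\inf_{a\in\C}\tau(a).$$
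By submultiplicativity, the limit exists and equals the infimum over $k$.

\begin{Theorem}\label{th_rate}
If $\rho^2\ge16A>0$, then
$$\frac{\tau_*^3}{16A^2}\le\rho^2\vartheta_\rho\le4\tau_*.$$
Thus symmetries with arbitrarily small decay rates exist iff $\tau_*=0$.
\end{Theorem}

\paragraph{Proof.} Projection of $a$ onto the disc $|a|\le A$ does not increase $\tau(a)$. For $\ell=\delta_a$ with $|a|\le A$, eqs.~(\ref{bounds},\ref{der}) give $\rho^2\vartheta_\rho(\phi)\le4\tau(a)$. This is the upper bound.

Suppose that $\rho^2\vartheta_\rho(\phi)<\eta<\tau_*^3/(16A^2)$. By Theorem \ref{th_main}, $\phi$ corresponds to a pair $(\ell,0)$, and we must show that $\ell=0$. By \eqref{der}, the coefficient of $z_n^2\cdots z_{n+k}^2$ in $\partial\phi_n/\partial v_{n+k}$ is $\pm\ell(P_{n,k})$. The term $\Phi_{n+1}$ does not contribute, having the wrong charge. Cauchy's inequality gives $|\ell(P_{n,k})|\le K\eta^k$ for all $n,k$.

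Rescale $\lambda$ so that $A=1$. Then $\eta<\tau_*^3/16<1$. Let $\|f\|$ be the maximum of $|f|$ on the disc $|\lambda|\le3$. In the Newton expansion $f=\sum f_jP_{n+k,j}$ of a polynomial, $2\pi if_j=\oint f\,d\lambda/P_{n+k,j+1}$, so $|f_j|\le3\cdot2^{-j-1}\|f\|$. Hence
\eq{|\ell(P_{n,k}f)|\le3K\eta^k\|f\|.\label{small}}
By continuity, $\ell$ and this inequality extend to all $f$ continuous on the disc and holomorphic inside it.

Fix $k$. Among the $P_{n,k}$ choose a basis $h_1,\dots,h_q$ of their span, $q\le k+1$, whose determinant has at least half the supremal modulus. By Cramer's rule, each $P_{n,k}$ is a combination of the $h_i$ with coefficients of modulus at most 2. So $|h|=(\sum|h_i|^2)^{1/2}\ge\tau_*^k/(2k+2)$ everywhere.

We solve $\sum h_ig_i=1$ by H\"ormander's Koszul complex argument \cite{h67}. Let $\psi_i=\bar h_i/|h|^2$. Let $w_{ij}$ be the solution of $\bar\partial w_{ij}=\psi_i\bar\partial\psi_j$ given by the Cauchy integral over the disc. Then the functions
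$$g_i=\psi_i+\sum_j(w_{ij}-w_{ji})h_j$$
satisfy $\bar\partial g_i=0$ and $\sum h_ig_i=1$. We have $\|h_i\|\le4^k$, $\|h_i'\|\le k4^k$ and $|\psi_i\bar\partial\psi_j|\le2|h'|/|h|^3$. So $\|g_i\|\le\pi(k)(16/\tau_*^3)^k$ for a fixed polynomial $\pi$. Now \eqref{small} gives
$$|\ell(f)|\le\sum_i|\ell(h_ig_if)|\le3K(k+1)\pi(k)(16\eta/\tau_*^3)^k\|f\|.$$
Letting $k\to\infty$, we get $\ell=0$. \qed

Two examples show the possibilities. For $\alpha_n=1/(1+n^2)$ there is no local symmetry, by Corollary \ref{cor}. However $\tau(0)=0$, so the symmetry with $\ell=\delta_0$ decays faster than any exponential.

For $\alpha_n=\cos\omega n$ with $\omega/\pi$ irrational, $\sup_n|P_{n,k}(a)|$ is the maximum over $t$ of $\prod_{j=0}^{k-1}|a+\cos(t+j\omega)|$. The mean value of $\log|a+\cos t|$ is at least $-\log2$, so $\tau_*\ge1/2$. Hence no bounded symmetry has a rate smaller than $1/(128\rho^2)$.

\section{H1 equation}\label{sec_h1}

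Let $\alpha_n,\beta_m$ be bounded. Fix $m$ and write $w_n=u_{n,m}$, $\tilde w_n=u_{n,m+1}$, $\beta=\beta_m$. In this section
$$v_n=w_{n+1}-w_{n-1},\qquad a_n=\lambda-\alpha_n,$$
and (\ref{cf},\ref{G}) are built from these quantities. A tilde refers to the row $m+1$. Eq.~\eqref{h1} and its linearization are
\eq{p_nq_n=\beta-\alpha_n,\qquad p_n=\tilde w_{n+1}-w_n,\quad q_n=\tilde w_n-w_{n+1},\label{rows}}
\eq{p_n(\tilde\Phi_n-\Phi_{n+1})+q_n(\tilde\Phi_{n+1}-\Phi_n)=0.\label{lin}}
We call $du_{n,m}/dt=\Phi_{n,m}$ a \emph{bounded quasi-local symmetry} if, for each $m$, the family $\Phi_n=\Phi_{n,m}$ is bounded and quasi-local in the variables of the row $m$, and \eqref{lin} holds whenever both rows in \eqref{rows} lie in $\Omega_\rho$ with $\rho$ large enough.

\subsection{Construction of symmetries}

Put $W_n^+(\lambda)=w_{n+1}+r_n$ and $W^-_n(\lambda)=w_{n-1}-\hat r_n$, so that $G_n=1/(W_n^+-W_n^-)$. Both sequences solve \eqref{rows}, in place of $\tilde w$, with $\beta$ replaced by $\lambda$.

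Let two rows in $\Omega_\rho$ satisfy \eqref{rows}, with $\rho$ large. Then $p_n-q_{n+1}=v_{n+1}$ and $p_n-q_{n-1}=\tilde v_n$. For each $n$, one of $|p_n|,|q_n|$ is less than $\rho/2$. If $|q_n|<\rho/2$, then $|p_{n\pm1}|>\rho/2$, and hence $|q_{n\pm1}|<\rho/4$. So either all $q_n$ or all $p_n$ are small. By the contraction property of \eqref{cf}, either $\tilde w=W^+(\beta)$ or $\tilde w=W^-(\beta)$. (Continued fractions are used for a similar purpose in \cite{cs20}.) Denote these two maps by $T_\pm$. They are mutually inverse, because \eqref{rows} is symmetric in the rows.

The next identity is that of \cite{rs09,rs13}. We verify it for variable $\alpha_n$ and for our choice of $W^\pm$.

\begin{Lemma}\label{l_h1}
For every analytic $\ell$, the family $\ell(G_n)$, computed in each row, is a bounded quasi-local symmetry of eq.~\eqref{h1}.
\end{Lemma}

\paragraph{Proof.} It suffices to check \eqref{lin} for $G_n$, with $\lambda\ne\beta$ in a fixed disc and $\tilde w=T_+w$. Let $W$ satisfy $p^*q^*=a_n$, where $p^*=W_{n+1}-w_n$ and $q^*=W_n-w_{n+1}$. Define $W'$ by
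\eq{(W'_n-w_n)(W_n-\tilde w_n)=\lambda-\beta.\label{cube}}
Since $\lambda-\beta=p^*q^*-p_nq_n$, we get
$$W'_{n+1}-\tilde w_n=p^*\frac{q^*-q_n}{p^*-p_n},\qquad W'_n-\tilde w_{n+1}=q^*\frac{p^*-p_n}{q^*-q_n}.$$
The product of these is $a_n$. For $W=W^-$ the first equals $-q_n-(\lambda-\beta)/(\hat r_{n+1}+p_n)=O(1/\rho)$, and so $W'=\tilde W^-$. The same argument, with the rows exchanged and starting from $\tilde W^+$, shows that \eqref{cube} also links $W^+$ with $\tilde W^+$.

Therefore $(\beta-\lambda)\tilde G_n=G_n(W_n^+-\tilde w_n)(W_n^--\tilde w_n)$. With the help of \eqref{GG} this gives
\begin{align*}
(\beta-\lambda)\tilde G_n&=q_n^2G_n+q_n(1-2E_n)-a_nG_{n+1},\\
(\beta-\lambda)\tilde G_{n+1}&=p_n^2G_{n+1}-p_n(1-2E_n)-a_nG_n.
\end{align*}
Multiply these by $p_n$ and $q_n$ respectively and add. As $p_nq_n-a_n=\beta-\lambda$, the result is \eqref{lin}. \qed

\subsection{Completeness}

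We reduce the problem, by averaging, to the Volterra type flow $\dot w_n=z_n$. Let $\partial_0$ be the derivation with $\partial_0v_n=z_{n+1}-z_{n-1}$, and let $\mathcal S$ be the substitution $z_j\to z_{j+1}$. The following lemma uses the symbolic representation, cf. \cite{mnw}.

\begin{Lemma}\label{l_vol}
Consider bounded quasi-local families, homogeneous of degree $d>0$ in $z$, such that $F_{n+2}=\mathcal S^2F_n$ and
\eq{\partial_0F_n=-z_n^2(F_{n+1}-F_{n-1}).\label{vol}}
Their space is zero for even $d$ and at most one-dimensional for odd $d$.
\end{Lemma}

\paragraph{Proof.} Eq.~\eqref{vol} is autonomous, so we may assume that $F_{n+1}=\epsilon\mathcal SF_n$, $\epsilon=\pm1$. The function $F_0$ is holomorphic for all bounded $z$. Let $f_p(\xi_1,\dots,\xi_p)$ be its $p$-th differential in $v$ at the point $v_j\equiv1$, evaluated on the sequences $\xi_1^j,\dots,\xi_p^j$. By \eqref{ql}, $f_p$ is analytic near the torus $|\xi_i|=1$. Put $\omega(\xi)=\xi-\xi^{-1}$.

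If $f_p$ is the first nonzero symbol with $p\ge1$, then \eqref{vol} gives
$$\Big(\sum\omega(\xi_i)-\epsilon\,\omega(\xi_1\cdots\xi_p)\Big)f_p=0.$$
The bracket vanishes identically only for $p=1$, $\epsilon=1$. Hence $F=0$ if $\epsilon=-1$, and $F$ is determined by $f_1$ if $\epsilon=1$.

Let $\epsilon=1$. As $\N$ commutes with $\partial_0$, the family $(\N-(-1)^n)F_n$ solves \eqref{vol}. It has $\epsilon=-1$, so it vanishes. Thus $F_n$ has odd charge, and $F=0$ for even $d$.

With $H=\omega f_1$, the quadratic part of \eqref{vol} reads
$$2\big(H(\xi\eta)-H(\xi)-H(\eta)\big)=\big(\omega(\xi)+\omega(\eta)-\omega(\xi\eta)\big)f_2(\xi,\eta).$$
Euler's identity gives $f_2(\xi,1)=-(d+1)f_1(\xi)$. Differentiating in $\eta$ at $\eta=1$, we find
$$2\xi H'(\xi)-4f_1(1)=(d+1)\frac{\xi-1}{\xi+1}H(\xi),\qquad H(1)=0.$$
So the single number $f_1(1)$ determines $H$, and hence $F$. \qed

\begin{Theorem}\label{th_h1}
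Let $\alpha_n,\beta_m$ be bounded. Suppose that, for at least one $m$, the means $(\alpha_1+\dots+\alpha_n)/n$ do not converge to $\beta_m$. Then the bounded quasi-local symmetries of eq.~\eqref{h1} are exactly
$$\frac{du_{n,m}}{dt}=\nu_1+\nu_2(-1)^{n+m}+\ell(G_n),$$
where $\nu_1,\nu_2\in\C$, $\ell$ is analytic and $G_n$ is computed in the row $m$.
\end{Theorem}

The assumption on the means holds automatically when $\beta_m$ is not constant.

\paragraph{Proof.} These are symmetries by Lemma \ref{l_h1}. Conversely, take any bounded quasi-local symmetry. For $\tilde w=T_+w$ we have $|q_n/p_n|\le1/2$, so \eqref{lin} has only one bounded solution $\tilde\Phi$. It is the image of the vector field $\Phi$ under $T_+$. The same holds for $T_-$. Thus one row determines the symmetry in all rows, and $\Phi$ is invariant under $T_-^{-1}T_+=T_+^2$.

Work in the row $m$ given by the assumption. We have
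$$(T_+^2w)_n=w_{n+2}+V_{n+2}+O(z^3),\qquad V_j=h_jz_j,\quad h_j=2\beta-\alpha_{j-2}-\alpha_{j-1}.$$
Let $F$ be the lowest nonzero homogeneous part of $\Phi$, of degree $d$, and let $F'$ be the part of degree $d+2$. Denote by $\partial_V,\partial_F$ the derivatives along $\dot w_j=V_j$ and $\dot w_j=F_j$. In the degrees $d$ and $d+2$ the invariance gives
$$F_{n+2}=\mathcal S^2F_n,\qquad F'_{n+2}-\mathcal S^2F'_n=\partial_VF_{n+2}-\partial_FV_{n+2}.$$
Replace $n$ by $n+2i$ in the second equation, apply $\mathcal S^{-2i}$ and average over $0\le i<I$. The left hand side telescopes, and each of its coefficients is $O(1/I)$ by boundedness. Each coefficient on the right involves finitely many $h_j$, which are replaced by $I^{-1}\sum_ih_{j+2i}$. Along a suitable sequence of $I$, these averages tend to a nonzero limit independent of $j$. Therefore $F$ satisfies \eqref{vol}.

If $d=0$, then $F$ is removed by subtracting $\nu_1+\nu_2(-1)^{n+m}$. If $d>0$, then $d=2j+1$ by Lemma \ref{l_vol}. Let $\ell^{(j)}$ take the coefficient of $\lambda^j$. The symmetry $\ell^{(j)}(G_n)$ starts exactly in degree $2j+1$, see \eqref{plane}, and its lowest part satisfies \eqref{vol} by the argument just given. By Lemma \ref{l_vol}, subtracting a multiple $c_j\ell^{(j)}(G_n)$ removes $F$.

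Induction on the degree gives the required form with $\ell(\lambda^j)=c_j$. This functional is analytic by (\ref{ql},\ref{plane}). \qed

\section{Conclusions}

In the quasi-local class, the dressing chain has the same symmetry algebra and the same supply of conservation laws for every bounded coefficient. The coefficient determines only how well these objects can be localized. Exponential decay is always possible. Arbitrarily fast exponential decay is possible iff $\tau_*=0$. A hierarchy of finite orders exists iff some value recurs with bounded gaps, and nondegenerate symmetries exist iff the coefficient is periodic.

For the H1 equation the bounded quasi-local symmetries are given by the same functionals. The completeness proof leaves out one case, in which $\beta_m$ is constant and equal to the mean value of $\alpha_n$.

All quasi-local results concern the region where $|v_j|$ are large. We have not considered the conservation laws of eq.~\eqref{h1}, the discrete dressing chain of \cite{ghy15}, or the other equations of \cite{abs03}.

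\begin{thebibliography}{99}
\bibitem{a23} V.E. Adler, Negative flows and non-autonomous reductions of the Volterra lattice, arXiv:2307.08127.
\bibitem{a24} V.E. Adler, 3D consistency of negative flows, arXiv:2407.09813.
\bibitem{abs03} V.E. Adler, A.I. Bobenko and Yu.B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, Commun. Math. Phys. 233 (2003) 513--543.
\bibitem{cs20} D.A. Croydon and M. Sasada, Detailed balance and invariant measures for discrete KdV- and Toda-type systems, arXiv:2007.06203.
\bibitem{ghy15} R.N. Garifullin, I.T. Habibullin and R.I. Yamilov, Peculiar symmetry structure of some known discrete nonautonomous equations, J. Phys. A 48 (2015) 235201, arXiv:1501.05435.
\bibitem{gy19} R.N. Garifullin and R.I. Yamilov, An unusual series of autonomous discrete integrable equations on a square lattice, Theor. Math. Phys. 200 (2019) 966, arXiv:1808.05042.
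\bibitem{gd75} I.M. Gelfand and L.A. Dikii, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, Russian Math. Surveys 30:5 (1975) 77--113.
\bibitem{h67} L. H\"ormander, Generators for some rings of analytic functions, Bull. Amer. Math. Soc. 73 (1967) 943--949.
\bibitem{mnw} A.V. Mikhailov, V.S. Novikov and J.P. Wang, Perturbative symmetry approach for differential-difference equations, arXiv:2108.11837.
\bibitem{rh07} O.G. Rasin and P.E. Hydon, Symmetries of integrable difference equations on the quad-graph, Stud. Appl. Math. 119 (2007) 253--269.
\bibitem{rs09} A.G. Rasin and J. Schiff, Infinitely many conservation laws for the discrete KdV equation, arXiv:0901.0390.
\bibitem{rs13} A.G. Rasin and J. Schiff, The Gardner method for symmetries, arXiv:1102.2591.
\bibitem{s92} A.B. Shabat, The infinite-dimensional dressing dynamical system, Inverse Problems 8 (1992) 303--308.
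\bibitem{vs93} A.P. Veselov and A.B. Shabat, Dressing chains and the spectral theory of the Schr\"odinger operator, Funct. Anal. Appl. 27 (1993) 81--96.
\bibitem{x11} P. Xenitidis, Symmetry algebra of discrete KdV equations and corresponding differential-difference equations of Volterra type, arXiv:1105.4779.
\end{thebibliography}

\end{document}
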